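\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Prob}[1]{\P\left\{#1\right\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\me}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nT}{\lfloor nT\rfloor}
\newcommand{\dm}{\vartheta}
\newcommand{\rhoH}{\rho_{\mathrm{H},p}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Limit Theorem for Ranges of Extremal
  Processes and Heavy-Tailed Random Walks in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
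  We give a short proof of a theorem of Jin and Molchanov on partial
  maxima and partial sums of heavy-tailed random vectors of growing
  dimension. The theorem identifies the limits of their ranges as sets
  of counting measures, as subsets of $\ell_p$ up to linear isometric
  embeddings, and as metric spaces. All three assertions are derived,
  for every $p\in[1,\infty]$ and under the original hypotheses, from
  one coupling and one deterministic inequality. The argument needs no
  convergence theory for point processes, no truncated paths and no
  diagonal procedure.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $X_1^{(d)},X_2^{(d)},\dots$ be independent copies of a
heavy-tailed random vector $X^{(d)}$ in $\R^d$, where $d=d(n)$ tends
to infinity with $n$. For a fixed $T>0$, consider the finite set
\begin{equation}
  \label{eq:K}
  K_n=\{0\}\cup\big\{X_1^{(d)}\oplus\cdots\oplus X_j^{(d)}:
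  1\leq j\leq\nT\big\}.
\end{equation}
In the \emph{random walk scheme}, $\oplus$ is addition. In the
\emph{maximum scheme}, the vectors are nonnegative and $\oplus$ is the
coordinatewise maximum. This note concerns the asymptotic shape of
$K_n$ in the $\ell_p$ metric.

For square integrable steps and $p=2$, Kabluchko and Marynych
\cite{KM} showed that the rescaled range of the walk approaches a
deterministic space, the Wiener spiral. Versions for other $p$ and for
set-indexed sums can be found in \cite{Jin} and \cite{JMM}. With heavy
tails the limit is random. Kabluchko, Marynych and Raschel \cite{KMR}
identified it for $p=2$ as the closed range of a crinkled
subordinator, a process which makes each jump in a new direction. Jin
and Molchanov \cite{JM} treated both schemes and all $p\in[1,\infty]$.
Their main result is restated below as Theorem~\ref{th:main}.

The only proof of this theorem known to us is the one in \cite{JM},
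which develops the method of \cite{KMR}. It first removes the steps of
small norm. The remaining steps are matched with Poisson points by
means of a limit theorem for point processes and a Skorokhod
representation in the space of point measures. A second truncation
removes small coordinates, after which the supports are disjoint
outside an exceptional event. Both truncation levels must avoid
discontinuities of the limit, and each is sent to zero by its own
diagonal argument.

We replace this with two observations. First, after a suitable
reweighting, the normalised law of the counting measure of a
\emph{single} step converges weakly. From independent copies of a
Skorokhod representation of this convergence one can write down the
whole sample and the Poisson process together, with all steps matched
to clusters by their labels. Second, the steps become \emph{exactly}
disjoint if each coordinate is awarded to the step that is largest
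there. This defines the isometric embedding for every outcome, with an
explicit error bound which covers both schemes and all three modes of
convergence. A cut-off appears only in Lemma~\ref{le:weight}, which
deals with the law of one step.

The ingredients have a history. From \cite{JM} we keep the idea of
sending the basis vectors to normalised disjoint approximations of the
steps, the union bound for overlaps, and the estimates
\eqref{eq:concat} and \eqref{eq:oplus}. A Skorokhod representation is
lifted to the underlying vectors in both \cite{KMR} and
\cite{JM}. Proving heavy-tailed limit theorems through termwise
convergence of a series goes back to LePage, Woodroofe and Zinn
\cite{LWZ}. Our representation of the limit is Rosi\'nski's thinning
series \cite{Ros}. Our representation of the sample is known as an
exponential race \cite{Mad} or a mapped Poisson process, see \cite{LA}
and its precursor \cite{LEG}. The reweighting imitates the canonical
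measures of infinitely divisible laws \cite[Chapter~XVII]{Fel}, and
passing from almost disjoint to disjoint vectors is a standard device
in Banach space theory, see \cite{KP}. Our contribution is to combine
these tools into the coupling of Lemma~\ref{le:coupling} and the
inequality \eqref{eq:key}.

Section~\ref{sec:setting} fixes the notation and states the theorem,
and Section~\ref{sec:proof} proves it. The appendix checks that our
description of the metric on counting measures agrees with that of
\cite{JM}.

\section{Maxima and sums in growing dimension}
\label{sec:setting}

\subsection{Counting measures and the matching metric}

Fix $p\in[1,\infty]$. Write $\ell_p^0=\ell_p$ if $p<\infty$, and let
$\ell_\infty^0=c_0$ be the space of null sequences. We identify $\R^d$
with the span of the first $d$ basis vectors $e_1,\dots,e_d$. Absolute
values and minima of sequences are taken coordinatewise, and $\rhoH$
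stands for the Hausdorff distance in $\ell_p$.

For $x\in\ell_p^0$, put $\me(x)=\sum_{i:x_i\neq0}\delta_{x_i}$. Let
$\bN_p$ be the family of all counting measures obtained in this way,
with $0=\me(0)$, $\|\me(x)\|_p=\|x\|_p$ and
$\|\me(x)\|_\infty=\|x\|_\infty$. It is a complete separable space
under the matching metric
\begin{equation}
  \label{eq:metric}
  \dm_p(\mu,\mu')=\min\big\{\|x-x'\|_p:\me(x)=\mu,\ \me(x')=\mu'\big\},
\end{equation}
see Appendix~\ref{sec:appendix}. Three facts can be read off from
\eqref{eq:metric}. First, the map $\me$ is $1$-Lipschitz. Second, so
is the functional
\begin{displaymath}
  L_s(\me(x))=\big\||x|\wedge s\big\|_p
\end{displaymath}
for each $s\in[0,\infty]$; in particular, this applies to
$L_\infty=\|\cdot\|_p$. Third, placing optimal representatives on
disjoint sets of coordinates shows that
\begin{equation}
  \label{eq:concat}
  \dm_p\Big(\sum_k\mu_k,\sum_k\mu'_k\Big)
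  \leq\big\|(\dm_p(\mu_k,\mu'_k))_k\big\|_p
\end{equation}
whenever $(\|\mu_k\|_p)_k$ and $(\|\mu'_k\|_p)_k$ belong to
$\ell_p^0$.

To treat the two schemes together, put
\begin{displaymath}
  q=1\ \text{ in the random walk scheme},\qquad
  q=p\ \text{ in the maximum scheme}.
\end{displaymath}
Then $q\leq p$, and finite families of vectors satisfy
\begin{equation}
  \label{eq:oplus}
  \Big\|\bigoplus_kx_k-\bigoplus_ky_k\Big\|_p
  \leq\big\|(\|x_k-y_k\|_p)_k\big\|_q .
\end{equation}
For sums this is the triangle inequality. For maxima it follows from
the bound $|\max_kx_{ki}-\max_ky_{ki}|\leq\max_k|x_{ki}-y_{ki}|$ in
each coordinate $i$. Empty sums and maxima equal zero.

\subsection{The limit theorem}

Let $a_n>0$ be normalising constants. Put $V_n=a_n^{-1}X^{(d)}$, let
$V_n'$ be an independent copy of $V_n$, and write
$\nu_n=n\Prob{\me(V_n)\in\cdot\,}$. In this notation the hypotheses of
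\cite{JM} read as follows.

\begin{enumerate}
\item[(A)] There is a nonzero measure $\nu$ on $\bN_p\setminus\{0\}$,
  finite on $\{\|\mu\|_p>s\}$ for all $s>0$, such that
  $\int g\dd\nu_n\to\int g\dd\nu$ for each bounded continuous function
  $g$ on $\bN_p$ that vanishes near $0$. For $p<\infty$, the function
  $1\wedge\|\mu\|_p^p$ is $\nu$-integrable.
\item[(B)] If $\eps,s>0$ and $\nu(\{\|\mu\|_\infty>s\})>0$, then
  \begin{displaymath}
    \Prob{\big\||V_n|\wedge|V_n'|\big\|_\infty>\eps\;\Big|\;
      \|V_n\|_\infty>s,\ \|V_n'\|_\infty>s}\to0,
  \end{displaymath}
  where conditioning on a null event gives the value zero.
\item[(C)] If $q<\infty$, then
  \begin{displaymath}
    \lim_{s\downarrow0}\limsup_{n\to\infty}
    n\E\big[\|V_n\|_p^q\one_{\|V_n\|_p\leq s}\big]=0.
  \end{displaymath}
\end{enumerate}
Condition (C) is void for maxima with $p=\infty$. Dominating an
indicator by a test function in (A) gives
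\begin{equation}
  \label{eq:Cs}
  C_s=\sup_n n\Prob{\|V_n\|_p>s}<\infty,\qquad s>0.
\end{equation}

Let $\eta$ be a Poisson process on $[0,T]\times(\bN_p\setminus\{0\})$
with intensity $\mathrm{d}t\,\nu(\mathrm{d}\mu)$, and let
$(t_k,\mu_k)$ be its points, labelled measurably by distinct positive
integers. Define
\begin{equation}
  \label{eq:limit}
  \upsilon_t=\sum_{k:t_k\leq t}\mu_k,\qquad
  Y_t=\sum_{k:t_k\leq t}\|\mu_k\|_p\,e_k,\qquad 0\leq t\leq T,
\end{equation}
and denote the closures of the ranges of these processes by
$\sY_T\subset\bN_p$ and $\bY_T\subset\ell_p^0$. By (A), the sequence
$(\|\mu_k\|_p)_k$ lies in $\ell_p^0$ almost surely, so both series
converge uniformly in $t$. Being Hausdorff limits of finite random
sets, $\sY_T$ and $\bY_T$ are random compact sets.

\begin{theorem}[Jin and Molchanov \cite{JM}]
  \label{th:main}
  Let $p\in[1,\infty]$ and $T>0$. In either scheme, conditions
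  {\rm(A)--(C)} imply the following as $n\to\infty$.
  \begin{enumerate}
  \item[\rm(I)] The set $\me(a_n^{-1}K_n)$ converges in distribution
    to $\sY_T$ in the Hausdorff metric generated by $\dm_p$.
  \item[\rm(II)] One probability space carries a copy of $\bY_T$, a
    copy of each $K_n$, and random linear isometric embeddings
    $U_n:\ell_p\to\ell_p$ for which
    $\rhoH(a_n^{-1}K_n,U_n(\bY_T))\to0$ in probability.
  \item[\rm(III)] The space $(a_n^{-1}K_n,\|\cdot\|_p)$ converges in
    distribution to $(\bY_T,\|\cdot\|_p)$ in the Gromov--Hausdorff
    metric.
  \end{enumerate}
\end{theorem}

Beyond basic measure theory, the proof uses the following textbook
results. By Skorokhod's theorem \cite[Theorem~4.30]{Kal}, random
elements of a Polish space that converge in distribution have copies
that converge almost surely. By the mapping and marking theorems
\cite[Theorems~5.1 and~5.6]{LP}, a measurable image of a Poisson
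process is Poisson with the image intensity, and attaching i.i.d.\
marks of law $Q$ to a Poisson process of $\sigma$-finite intensity
$\Lambda$ gives a Poisson process of intensity $\Lambda\otimes Q$.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We first deduce the theorem from Lemmas~\ref{le:coupling}
and~\ref{le:disjoint}, and then prove the lemmas. Assume that
$nT\geq1$. Lemma~\ref{le:coupling} constructs, on one probability
space, distinct times $t_k\in(0,T)$, measures $\mu_k\in\bN_p$ and
vectors $x_{nk}\in\R^d$, $k\in\N$, with the following properties.

\begin{enumerate}
\item[(P1)] The pairs $(t_k,\mu_k)$ with $\mu_k\neq0$ form a copy of
  $\eta$. Almost surely, $(\|\mu_k\|_p)_k\in\ell_q^0$ and infinitely
  many $\mu_k$ are zero.
\item[(P2)] The vectors $x_{nk}$ vanish for $k$ outside a random set
  $A_n$ of size $\nT$. Those with $k\in A_n$, listed by increasing
  $t_k$, are independent copies of $V_n$.
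\item[(P3)] With $r_{nk}=\dm_p(\me(x_{nk}),\mu_k)$, the total error
  $r_n=\|(r_{nk})_k\|_q$ tends to zero in probability.
\end{enumerate}

Define $\upsilon_t$ and $Y_t$ by \eqref{eq:limit} with these labels,
and put
\begin{displaymath}
  Z_n(t)=\bigoplus_{k:t_k\leq t}x_{nk},\qquad
  \gamma_n=\max_{k\neq l}\big\||x_{nk}|\wedge|x_{nl}|\big\|_\infty,
  \qquad b(s)=\big\|(L_s(\mu_k))_k\big\|_q .
\end{displaymath}
By (P2), the range of $Z_n$ on $[0,T]$ is a copy of $a_n^{-1}K_n$.
Lemma~\ref{le:disjoint} provides linear isometric embeddings $U_n$
such that
\begin{equation}
  \label{eq:key}
  \max\Big\{\dm_p\big(\me(Z_n(t)),\upsilon_t\big),\;
  \|Z_n(t)-U_nY_t\|_p\Big\}\leq3r_n+2b(\gamma_n),
  \qquad 0\leq t\leq T.
\end{equation}

We claim that the right-hand side tends to zero in probability. Since
$\nu\neq0$, condition (B) applies with $s=\eps$ for all small
$\eps>0$. An overlap above $\eps$ requires both supremum norms to
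exceed $\eps$, so the union bound and \eqref{eq:Cs} give
\begin{displaymath}
  \Prob{\gamma_n>\eps}\leq T^2C_\eps^2\,
  \Prob{\big\||V_n|\wedge|V_n'|\big\|_\infty>\eps\;\Big|\;
      \|V_n\|_\infty>\eps,\ \|V_n'\|_\infty>\eps}\to0.
\end{displaymath}
The nondecreasing function $b$ does not depend on $n$, and $b(s)\to0$
almost surely as $s\downarrow0$. For $q<\infty$ this follows from (P1)
by dominated convergence, while for $q=\infty$ we have $p=\infty$ and
$b(s)\leq s$. Hence $b(\gamma_n)\to0$ in probability, and (P3) gives
the claim.

The Hausdorff distance between the closed ranges of two functions is
at most their uniform distance. Thus \eqref{eq:key} proves (I) and
(II). It also proves (III), because $U_n(\bY_T)$ is isometric to
$\bY_T$.

Finally, (II) holds for any other labelling of $\eta$ as well. If the
point labelled $j$ there carries our label $k(j)$, extend
$j\mapsto k(j)$ to an injection of $\N$ using, in increasing order,
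the labels with $\mu_k=0$. Then precompose $U_n$ with the embedding
that moves the $j$th coordinate to position $k(j)$.

\medskip

The first lemma prepares the coupling by turning (A) and (C) into weak
convergence of finite measures.

\begin{lemma}
  \label{le:weight}
  Assume {\rm(A)} and {\rm(C)}. There is a continuous nondecreasing
  function $\phi:[0,\infty)\to[0,1]$, vanishing only at zero and equal
  to $1\wedge u^q$ if $q<\infty$, such that $w(\mu)=\phi(\|\mu\|_p)$
  satisfies $\kappa=\int w\dd\nu\in(0,\infty)$ and
  \begin{displaymath}
    \int fw\dd\nu_n\to\int fw\dd\nu
  \end{displaymath}
  for every bounded continuous function $f$ on $\bN_p$.
\end{lemma}
\begin{proof}
  Put $\sigma(s)=\limsup_n\int_{\|\mu\|_p\leq s}w\dd\nu_n$. For
  $q<\infty$, condition (C) says that $\sigma(s)\to0$ as
  $s\downarrow0$. For $q=\infty$, the same holds with
  \begin{displaymath}
    \phi(u)=\sum_{j\geq1}\frac{1\wedge(u-1/j)_+}{2^j(1+C_{1/j})}.
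  \end{displaymath}
  Indeed, the terms with $j\leq J$ vanish on $[0,1/J]$, so
  $\sigma(1/J)\leq2^{-J}$ by \eqref{eq:Cs}.

  We may assume that $0\leq f\leq1$. Let
  $h_s(\mu)=1\wedge(2\|\mu\|_p/s-1)_+$. Applying (A) to $fwh_s$ gives
  \begin{displaymath}
    \int fwh_s\dd\nu\leq\liminf_n\int fw\dd\nu_n
    \leq\limsup_n\int fw\dd\nu_n\leq\int fwh_s\dd\nu+\sigma(s).
  \end{displaymath}
  The last expression is finite for small $s$. Letting $s\downarrow0$
  and using monotone convergence, we obtain the asserted limit and its
  finiteness. Also $\kappa>0$, since $\nu\neq0$.
\end{proof}

\begin{lemma}
  \label{le:coupling}
  Under {\rm(A)} and {\rm(C)}, there are $t_k$, $\mu_k$ and $x_{nk}$
  satisfying {\rm(P1)--(P3)}.
\end{lemma}
\begin{proof}
  Put $w_n(x)=w(\me(x))+n^{-2}$ and $\kappa_n=n\E w_n(V_n)$. The term
  $n^{-2}$ only serves to make $w_n$ positive at the origin; it adds
  $1/n$ to $\kappa_n$. Let $\xi_n\in\R^d$ and $\zeta\in\bN_p$ have the
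  laws
  \begin{displaymath}
    \kappa_n^{-1}w_n(x)\,n\Prob{V_n\in\mathrm{d}x}
    \qquad\text{and}\qquad
    \kappa^{-1}w(\mu)\,\nu(\mathrm{d}\mu).
  \end{displaymath}
  By Lemma~\ref{le:weight}, $\kappa_n\to\kappa$ and
  $\me(\xi_n)\to\zeta$ in distribution. We may take the latter
  convergence to be almost sure: apply Skorokhod's theorem in $\bN_p$,
  and then draw each $\xi_n$ from its conditional law given
  $\me(\xi_n)$.

  Let $(\zeta_k,(\xi_{nk})_n)$, $k\in\N$, be independent copies of the
  family $(\zeta,(\xi_n)_n)$. Let $\Gamma_1<\Gamma_2<\cdots$ be the
  points of a unit rate Poisson process on $(0,\infty)$, and let
  $t_1,t_2,\dots$ be i.i.d.\ uniform on $(0,T)$, the three sequences
  being independent. Define
  \begin{displaymath}
    \tau_k=\Gamma_kw(\zeta_k)/\kappa,\qquad
    \tau_{nk}=\Gamma_kw_n(\xi_{nk})/\kappa_n .
  \end{displaymath}
  By the marking and mapping theorems, the pairs $(\tau_k,\zeta_k)$
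  form a Poisson process. Its intensity is
  $\mathrm{d}t\,\nu(\mathrm{d}\mu)$, since the mean number of its
  points in $[0,t]\times D$ equals
  \begin{displaymath}
    \E\Big[\frac{\kappa t}{w(\zeta)}\one_{\zeta\in D}\Big]=t\,\nu(D).
  \end{displaymath}
  In the same way, the pairs $(\tau_{nk},\xi_{nk})$ form a Poisson
  process with intensity $n\dd t\,\Prob{V_n\in\mathrm{d}x}$, that is,
  a Poisson process of rate $n$ marked by independent copies of
  $V_n$. Its $\nT$th arrival time $T_n$ has mean $\nT/n$ and variance
  $\nT/n^2$, so $T_n\to T$ in probability. Set
  \begin{displaymath}
    A_n=\{k:\tau_{nk}\leq T_n\},\qquad
    x_{nk}=\xi_{nk}\one_{k\in A_n},\qquad
    \mu_k=\zeta_k\one_{\tau_k\leq T}.
  \end{displaymath}

  \emph{Property} (P1). The nonzero $\mu_k$ form a Poisson process
  with intensity $T\nu$, and the uniform marks $t_k$ turn it into a
  copy of $\eta$. Since $\E\sum_kw(\mu_k)=T\kappa<\infty$, we have
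  $(\|\mu_k\|_p)_k\in\ell_q^0$ almost surely. Infinitely many $\tau_k$
  exceed $T$, because $\nu\neq0$.

  \emph{Property} (P2). Listed by increasing $\tau_{nk}$, the $\nT$
  vectors $x_{nk}$, $k\in A_n$, are independent copies of
  $V_n$. Listing them by increasing $t_k$ applies an independent
  uniform permutation, which preserves their joint law.

  \emph{Property} (P3). Fix $k$. Almost surely,
  $\me(\xi_{nk})\to\zeta_k$ and $\tau_{nk}\to\tau_k\neq T$. Together
  with $T_n\to T$, this shows that $r_{nk}\to0$ in probability. By
  bounded convergence,
  \begin{displaymath}
    \alpha_{nk}=\E w(\me(x_{nk}))\to\alpha_k=\E w(\mu_k),\qquad
    \beta_{nk}=\E\phi(r_{nk}/2)\to0.
  \end{displaymath}
  By (P2) and Lemma~\ref{le:weight},
  \begin{displaymath}
    \sum_k\alpha_{nk}=\frac{\nT}{n}\int w\dd\nu_n
    \to T\kappa=\sum_k\alpha_k .
  \end{displaymath}
  Moreover, $\beta_{nk}\leq\alpha_{nk}+\alpha_k$, because
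  $r_{nk}/2\leq\max\{\|x_{nk}\|_p,\|\mu_k\|_p\}$. As in Pratt's form
  of dominated convergence \cite{Pra}, Fatou's lemma gives
  \begin{displaymath}
    2T\kappa\leq\liminf_n\sum_k(\alpha_{nk}+\alpha_k-\beta_{nk})
    =2T\kappa-\limsup_n\sum_k\beta_{nk},
  \end{displaymath}
  so that $\sum_k\beta_{nk}\to0$. If $0<\eps<1$ and $r_n>2\eps$, then
  $\sum_k\phi(r_{nk}/2)\geq\phi(\eps)$. This is clear if some $r_{nk}$
  exceeds $2\eps$; otherwise $q<\infty$ and the sum equals
  $(r_n/2)^q$. By Markov's inequality,
  $\Prob{r_n>2\eps}\leq\sum_k\beta_{nk}/\phi(\eps)\to0$.
\end{proof}

The last lemma is deterministic. It uses only that
$(\|\mu_k\|_p)_k\in\ell_q^0$, that finitely many $x_{nk}$ are nonzero,
and that these are nonnegative in the maximum scheme.

\begin{lemma}
  \label{le:disjoint}
  There is a linear isometric embedding $U_n:\ell_p\to\ell_p$,
  depending measurably on $(x_{nk})_k$, for which \eqref{eq:key}
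  holds.
\end{lemma}
\begin{proof}
  Write $x_k=x_{nk}$ and $\gamma=\gamma_n$. Award each coordinate
  $i\leq d$ to the smallest $k$ that maximises $|x_{ki}|$. Let $y_k$
  agree with $x_k$ on the coordinates awarded to $k$ and vanish
  elsewhere. If $i$ is awarded to some $l\neq k$, then
  $|x_{ki}|=|x_{ki}|\wedge|x_{li}|\leq\gamma$. Hence
  $|x_k-y_k|\leq|x_k|\wedge\gamma$. Since $L_\gamma$ and $\me$ are
  $1$-Lipschitz,
  \begin{align}
    \label{eq:xy}
    \|x_k-y_k\|_p&\leq L_\gamma(\me(x_k))\leq r_{nk}+L_\gamma(\mu_k),\\
    \label{eq:ymu}
    \big|\|y_k\|_p-\|\mu_k\|_p\big|
    &\leq\dm_p(\me(y_k),\mu_k)\leq2r_{nk}+L_\gamma(\mu_k).
  \end{align}

  Put $\hat y_k=y_k/\|y_k\|_p$ if $y_k\neq0$, and $\hat y_k=e_{d+k}$
  otherwise. These unit vectors are Borel functions of $(x_k)_k$ and
  have disjoint finite supports. Therefore the coordinatewise sum
  $U_nz=\sum_kz_k\hat y_k$ defines a linear isometric embedding of
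  $\ell_p$. For $p=\infty$ it is defined on the whole of $\ell_\infty$
  and maps $c_0$ into itself.

  Fix $t$, let $I=\{k:t_k\leq t\}$, and put $y=\sum_{k\in I}y_k$. As
  the supports are disjoint,
  \begin{displaymath}
    y=\bigoplus_{k\in I}y_k,\qquad
    \me(y)=\sum_{k\in I}\me(y_k),\qquad
    y=U_n\sum_{k\in I}\|y_k\|_p\,e_k .
  \end{displaymath}
  The first identity, \eqref{eq:oplus} and \eqref{eq:xy} give
  \begin{displaymath}
    \dm_p\big(\me(Z_n(t)),\me(y)\big)\leq\|Z_n(t)-y\|_p
    \leq r_n+b(\gamma).
  \end{displaymath}
  The other two, together with \eqref{eq:concat}, \eqref{eq:ymu} and
  $q\leq p$, give
  \begin{displaymath}
    \max\big\{\dm_p(\me(y),\upsilon_t),\;\|y-U_nY_t\|_p\big\}
    \leq\big\|(2r_{nk}+L_\gamma(\mu_k))_k\big\|_p\leq2r_n+b(\gamma).
  \end{displaymath}
  Adding the two bounds proves \eqref{eq:key}, and so completes the
  proof of Theorem~\ref{th:main}.
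\end{proof}

\appendix

\section{The matching metric and ranked atoms}
\label{sec:appendix}

For $\mu\in\bN_p$, let $u_1\geq u_2\geq\cdots$ list its positive atoms
and $v_1\geq v_2\geq\cdots$ the moduli of its negative atoms, with
multiplicities and with finite lists continued by zeros. Put
$\mu^*=(u_1,-v_1,u_2,-v_2,\dots)$. The distance used in \cite{JM} is
$\|\mu^*-(\mu')^*\|_p$. It is complete and separable, because the
sequences $\mu^*$ make up a closed subset of $\ell_p^0$. Since
$\me(\mu^*)=\mu$, its agreement with \eqref{eq:metric}, including the
attainment of the minimum, amounts to the classical rearrangement
inequality
\begin{equation}
  \label{eq:rearr}
  \|\me(x)^*-\me(x')^*\|_p\leq\|x-x'\|_p,\qquad x,x'\in\ell_p^0 .
\end{equation}

We recall its proof. Suppose first that $p<\infty$ and that $x,x'$
have finite supports. The bound
$|a-b|^p\geq|a_+-b_+|^p+|a_--b_-|^p$ reduces the claim to nonnegative
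sequences. By convexity,
$|a-b|^p+|a'-b'|^p\leq|a-b'|^p+|a'-b|^p$ whenever $a\geq a'$ and
$b\geq b'$. Thus the two sequences can be brought into the same order
by transpositions without increasing their distance, which gives
\eqref{eq:rearr}. Letting $p\to\infty$ covers $p=\infty$. For general
$x,x'\in\ell_p^0$, apply the result to their first $k$ coordinates and
let $k\to\infty$. Each ranked coordinate converges, and the norm is
lower semicontinuous under coordinatewise convergence.

\begin{thebibliography}{99}

\bibitem{Fel} W.~Feller.
  \emph{An Introduction to Probability Theory and Its Applications},
  Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{Jin} B.~Jin.
  Convergence of random walks in $\ell_p$-spaces of growing dimension.
  \emph{Mod. Stoch. Theory Appl.} (2026). arXiv:2512.03873.

\bibitem{JMM} B.~Jin, A.~Marynych and I.~Molchanov.
  Set-indexed and multiple sums in high dimensions.
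  arXiv:2605.15783, 2026.

\bibitem{JM} B.~Jin and I.~Molchanov.
  Ranges of extremal processes and heavy-tailed random walks in spaces
  of growing dimension. arXiv:2510.18780, 2025.

\bibitem{KM} Z.~Kabluchko and A.~Marynych.
  Random walks in the high-dimensional limit I: The Wiener spiral.
  \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).
  arXiv:2211.08538.

\bibitem{KMR} Z.~Kabluchko, A.~Marynych and K.~Raschel.
  Random walks in the high-dimensional limit II: The crinkled
  subordinator. \emph{Stochastic Process. Appl.} 176 (2024), 104428.

\bibitem{KP} M.~I.~Kadec and A.~Pe{\l}czy\'nski.
  Bases, lacunary sequences and complemented subspaces in the spaces
  $L_p$. \emph{Studia Math.} 21 (1962), 161--176.

\bibitem{Kal} O.~Kallenberg.
  \emph{Foundations of Modern Probability}, 2nd ed.
  Springer, New York, 2002.

\bibitem{LP} G.~Last and M.~Penrose.
  \emph{Lectures on the Poisson Process}.
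  Cambridge University Press, Cambridge, 2017.

\bibitem{LWZ} R.~LePage, M.~Woodroofe and J.~Zinn.
  Convergence to a stable distribution via order statistics.
  \emph{Ann. Probab.} 9 (1981), 624--632.

\bibitem{LA} C.~T.~Li and V.~Anantharam.
  A unified framework for one-shot achievability via the Poisson
  matching lemma. \emph{IEEE Trans. Inform. Theory} 67 (2021),
  2624--2651.

\bibitem{LEG} C.~T.~Li and A.~El~Gamal.
  Strong functional representation lemma and applications to coding
  theorems. \emph{IEEE Trans. Inform. Theory} 64 (2018), 6967--6978.

\bibitem{Mad} C.~J.~Maddison.
  A Poisson process model for Monte Carlo. arXiv:1602.05986, 2016.

\bibitem{Pra} J.~W.~Pratt.
  On interchanging limits and integrals.
  \emph{Ann. Math. Statist.} 31 (1960), 74--77.

\bibitem{Ros} J.~Rosi\'nski.
  Series representations of L\'evy processes from the perspective of
  point processes. In \emph{L\'evy Processes: Theory and
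  Applications}, Birkh\"auser, Boston, 2001, 401--415.

\end{thebibliography}

\end{document}
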